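\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\ml}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ulin}{u_{\mathrm{lin}}}
\newcommand{\jx}{\langle x\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of the sharp lifespan estimates for critical\\ semilinear fractional evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen and Girardi on the lifespan of solutions to damped $\sigma$-evolution equations with nonlinearity $|u|^{p_{\mathrm c}(n)}\mu(|u|)$. For the upper bound we use one explicit test function, chosen so that the tested nonlinearity itself obeys a differential inequality in the scaling parameter. No auxiliary functional or Jensen inequality is needed, and the convexity hypothesis disappears. For the lower bound, one Duhamel estimate serves all three damping regimes. We also show by an example that the weighted sign condition in the original statement does not imply blow-up, and we use the corresponding condition without the weight.

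\medskip
\noindent\textbf{AMS Classification (2020)} 35L15, 35G20, 35R11, 35B33, 35A01, 35B44
\end{abstract}

\section{Introduction}
This note concerns the Cauchy problem
\begin{equation}\label{CP}
\begin{cases}
u_{tt}+(-\Delta)^\sigma u+(-\Delta)^\delta u_t=g(u):=|u|^{p}\mu(|u|),&x\in\R^n,\ t>0,\\
u(0,x)=\eps u_0(x),\quad u_t(0,x)=\eps u_1(x),&x\in\R^n,
\end{cases}
\end{equation}
where $\sigma\ge1$, $\delta\in[0,\sigma]$, $\eps>0$ and $p=p_{\mathrm c}(n)$ is the critical exponent. The function $\mu:[0,\infty)\to[0,\infty)$ is continuous and non-decreasing, for instance a modulus of continuity. Chen and Girardi \cite{CG} determined how the lifespan depends on $\eps$ and $\mu$. Our aim is to prove their result more simply.

\subsection{Notation}
We put $a:=\min\{2\delta,\sigma\}$, assume $n>a$, and set
\begin{equation}\label{exponents}
\kappa:=2\sigma-a,\quad p:=1+\frac{2\sigma}{n-a},\quad \gamma:=\frac{n-a}{\kappa},
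\qquad\text{so that}\qquad \gamma(p-1)=\frac{2\sigma}{\kappa},\quad \gamma p=1+\frac n\kappa .
\end{equation}
The constants $c$, $C$ and those implicit in $\lesssim$, $\approx$ are positive and independent of $\eps$, $t$, $T$ and $R$. We write $\|\cdot\|_q$ for the norm of $L^q(\R^n)$, $q'$ for the conjugate exponent, $H^s_m$ for the Bessel potential space, and $\jx:=(1+|x|^2)^{1/2}$. The integer and fractional parts of $\theta$ are $[\theta]$ and $\{\theta\}$. We fix any $q_0>n$ such that $q_0\le n+2\{\theta\}$ for each non-integer $\theta\in\{\sigma,\delta\}$; the exponent $q_0$ of \cite{CG} is one such choice.

\subsection{Power-type nonlinearities}
For the damped wave equation, $(\sigma,\delta)=(1,0)$, the critical power is the Fujita exponent $1+2/n$. At this power the lifespan behaves like $\exp(C\eps^{1-p})$; see \cite{LiZhou,Zhang,LaiZhou,IS}. For general $\sigma$ and $\delta$, the exponent $p_{\mathrm c}(n)$ and the relevant linear estimates were studied by D'Abbicco and Ebert \cite{DE17,DE21,DE22}. D'Abbicco and Fujiwara \cite{DF} adapted the test function method \cite{MP,Zhang} to fractional powers of $-\Delta$ by means of polynomially decaying weights.

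\subsection{Moduli of continuity at the critical power}
Fix $\tau_0>0$ and let
\[
\ml H(\tau):=\int_\tau^{\tau_0}\frac{\mu(\varrho)}{\varrho}\dd\varrho .
\]
The \emph{Dini condition} is $\ml H(0)<\infty$. Ebert, Girardi and Reissig \cite{EGR} discovered that it separates small data global existence from blow-up for the damped wave equation. This was extended to other equations in \cite{DG,Gi}, with blow-up proved for integer $\sigma$ and $\delta$. Fractional exponents and sharp lifespan estimates were then treated in \cite{CG}. More recent work deals with systems \cite{TDC1,TDC2} and with fractional heat equations \cite{MT}.

If the Dini condition fails, then $\mu>0$ on $(0,\infty)$ and $\ml H$ is a decreasing bijection from $(0,\infty)$ onto $\R$. The lifespan found in \cite{CG} is then, up to a constant factor,
\[
\ml T_\eps(k_1,k_2):=(k_2\eps)^{1/\gamma}\Big[\ml H^{-1}\big(k_1\eps^{1-p}+\ml H(k_2\eps)\big)\Big]^{-1/\gamma}\ (>1),
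\]
with constants $k_1,k_2>0$. The substitution $\varrho=k_2\eps r^{-\gamma}$ shows that
\begin{equation}\label{equiv}
T\le\ml T_\eps(k_1,k_2)\quad\Longleftrightarrow\quad
\gamma\int_1^T\mu(k_2\eps r^{-\gamma})\frac{\dd r}{r}\le k_1\eps^{1-p}.
\end{equation}
For example, $\mu\equiv1$ gives $\ml T_\eps=\exp(k_1\eps^{1-p}/\gamma)$.

\subsection{Purposes of this note}
We prove the four theorems of \cite{CG}, with one necessary correction to the sign condition on the data (Section \ref{sec:hyp}). Section \ref{sec:ex} contains the existence results. The solution space and the contraction scheme there are those of \cite{CG}, which builds on \cite{DG,Gi}; our only change is to treat the three damping regimes together. The linear estimates are essentially known \cite{DE17,DE21,DE22} and are quoted in \cite{CG}. We derive them from textbook Fourier analysis to keep the note self-contained. The main simplification is in the blow-up argument of Section \ref{sec:bl}, which is independent of Section \ref{sec:ex}.

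\subsection{Simplifying the test function method}
The idea of obtaining a critical lifespan from a differential inequality in the scaling parameter $R$ is due to Ikeda and Sobajima \cite{IS}. To apply it to non-local operators, \cite{CG} constructs a space-time weight that is not a product, whose fractional derivatives take several pages to estimate. It then introduces a second weight and a second functional, and applies Jensen's inequality. We use instead the single function
\begin{equation}\label{psi}
\psi(t,x):=(1-t^2)_+^{2p'}\jx^{-q_0}
\end{equation}
and two observations.
\begin{itemize}
\item The maximum of $\psi$ at the origin is non-degenerate. Hence the derivative of its dilates $\psi_R$ with respect to $R$ vanishes only to second order, and the derivative of $\iint g(u)\psi_R$ already controls the linear terms. No second weight or functional is needed.
\item Distinguishing between small and large values of $|u|$ replaces Jensen's inequality. This uses only that $\mu$ is monotone, so $g$ need not be convex.
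\end{itemize}

\section{Main results}
\subsection{The Dini condition as a threshold}
The existence results use the following two assumptions.
\begin{description}
\item[$(A_1)$] $\mu\in\ml C^1((0,\infty))$ and $\tau\mu'(\tau)\lesssim\mu(\tau)$ on some interval $(0,\tau_1)$.
\item[$(A_2)$] $(u_0,u_1)\in\ml A$, and we are in one of three cases:
\[
\begin{array}{lll}
\text{effective:}&\delta<\sigma/2,\ \ 2\delta<n<2\sigma,&\ml A=(H^\sigma\cap L^1)\times(L^2\cap L^1);\\[2pt]
\text{limit:}&\delta=\sigma/2,\ \ n>\sigma,&\ml A=(L^\infty\cap L^1)\times(L^{n/\sigma}\cap L^1);\\[2pt]
\text{non-effective:}&\delta>\sigma/2,\ \ 1<\sigma<n\le2\sigma,&\ml A=(H^{2\delta}_m\cap L^1)\times(L^m\cap L^1),
\end{array}
\]
where $1<m<\infty$ and $2\delta m>n$.
\end{description}
Let $\ulin(t)=K_0(t)u_0+K_1(t)u_1$ solve the linear equation with data $(u_0,u_1)$. A \emph{mild solution} on $[0,T]$ is a bounded continuous map $u:(0,T]\to L^p\cap L^\infty$ such that
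\begin{equation}\label{mild}
u=\eps\ulin+\ml Dg(u),\qquad\text{where}\quad\ml Df(t):=\int_0^tK_1(t-s)f(s)\dd s .
\end{equation}
We shall see that it lies in $\ml C([0,T],L^p\cap L^\infty)$. The one exception is inherited from $\ulin$: in the limit case, continuity in $L^\infty$ at $t=0$ holds exactly when $u_0$ is uniformly continuous.

\begin{theorem}\label{T1}
Assume $(A_1)$, $(A_2)$ and $\ml H(0)<\infty$. For all sufficiently small $\eps$, problem \eqref{CP} has a unique global mild solution, and
\begin{equation}\label{decay}
\|u(t)\|_q\lesssim\eps(1+t)^{-\gamma+\frac{n}{\kappa q}}\|(u_0,u_1)\|_{\ml A}\qquad(p\le q\le\infty).
\end{equation}
\end{theorem}

Let $\mathfrak S$ be the set of smooth functions $\phi$ on $\R^n$ with $|\partial^\alpha\phi|\le C_\alpha\jx^{-q_0}$ for all $\alpha$, and put
\[
L^*:=\partial_t^2+(-\Delta)^\sigma-(-\Delta)^\delta\partial_t .
\]

\begin{defn}\label{weak}
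Let $u_0,u_1\in L^1(\jx^{-q_0}\dd x)$ and $0<T\le\infty$. A \emph{weak solution} on $[0,T)$ is a function $u$ such that $u,g(u)\in L^1_{\mathrm{loc}}\big([0,T),L^1(\jx^{-q_0}\dd x)\big)$ and
\begin{equation}\label{weakid}
\iint g(u)\Psi\dd x\dd t+\eps\int\Big[u_1\Psi+u_0\big((-\Delta)^\delta\Psi-\Psi_t\big)\Big]_{t=0}\dd x=\iint u\,L^*\Psi\dd x\dd t
\end{equation}
for all $\Psi=\rho(t)\phi(x)$ with $\rho\in\ml C^2_c([0,T))$ and $\phi\in\mathfrak S$.
\end{defn}

By Lemma \ref{Lweight} below, these integrals converge and these test functions are admissible in \cite[Definition 2.2]{CG}. So the weak solutions of \cite{CG} are weak solutions in our sense. Mild solutions are too. Indeed, $\widehat u(t,\xi)$ is bounded for bounded $t$ and solves the Fourier transformed equation, while $\widehat\phi$ decreases rapidly. Integration by parts in $t$ and Parseval's formula then give \eqref{weakid}.

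For blow-up, put $u_*:=u_0+u_1$ if $\delta=0$ and $u_*:=u_1$ if $\delta>0$, and assume the following.
\begin{description}
\item[$(A_3)$] $u_0,u_1\in L^1(\jx^{-q_0}\dd x)$, the negative part of $u_*$ is integrable, and $\int u_*\dd x\in(0,\infty]$. If $\delta>0$, then moreover either $u_0\in L^1$ or $|u_0|\lesssim u_1$.
\end{description}

\begin{theorem}\label{T2}
Assume $(A_3)$ and $\ml H(0)=\infty$. Then \eqref{CP} has no global weak solution for any $\eps>0$.
\end{theorem}

\subsection{Two-sided estimates of the lifespan}
\begin{theorem}\label{T3}
Assume $(A_1)$, $(A_2)$ and $\ml H(0)=\infty$. There are $k_1,k_2>0$ such that, for all sufficiently small $\eps$, problem \eqref{CP} has a unique mild solution on $[0,\ml T_\eps(k_1,k_2)]$. It satisfies \eqref{decay} there.
\end{theorem}

\begin{theorem}\label{T4}
Assume $(A_3)$ and $\ml H(0)=\infty$. There are $R_0,\widetilde k_1,\widetilde k_2>0$ such that, for every $\eps>0$, a weak solution on $[0,T)$ can exist only if $T\le R_0\ml T_\eps(\widetilde k_1,\widetilde k_2)$.
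\end{theorem}

Thus, under $(A_1)$--$(A_3)$ and for small $\eps$, the lifespan $T_\eps$ of the mild solution is infinite if $\ml H(0)<\infty$. Otherwise
\[
\ml T_\eps(k_1,k_2)\le T_\eps\le R_0\ml T_\eps(\widetilde k_1,\widetilde k_2),
\]
which is the sharp estimate of \cite{CG}. We never use $\mu(0)=0$, so the pure power $|u|^{p_{\mathrm c}(n)}$ is included.

\subsection{Comments on the hypotheses}\label{sec:hyp}
\begin{remark}
Assumption $(A_2)$ is that of \cite[Theorem 2.1]{CG}, under which \cite[Theorem 2.3]{CG} is also proved. The additional bound $n\le\bar n(\sigma)$ listed there is automatic, since $\bar n(\sigma)>2\sigma$ for $\sigma>1$. The non-effective case $n=1$, $\sigma\in(2/3,1)$, also listed there, is excluded by $\sigma\ge1$, although Section \ref{sec:ex} covers it as well.
\end{remark}

\begin{remark}
Theorems 2.2 and 2.4 of \cite{CG} assume that $g$ is convex, which we do not. They also ask for $\int u_*\jx^{-q_0}\dd x>0$ where we ask for $\int u_*\dd x>0$. The two conditions are equivalent when $u_*\ge0$. This covers the alternative $|u_0|\lesssim u_1$, in which zero data must of course be excluded. The proof in \cite{CG} multiplies a pointwise inequality between weights by $u_*$, and so it needs $u_*\ge0$. For data that change sign, the weighted condition is not sufficient, as the next result shows. Assumption $(A_3)$ contains every case with $0\le u_*\not\equiv0$, and also sign-changing data of positive mass.
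\end{remark}

\begin{prop}\label{P}
Let $n=\sigma=1$, $\delta=0$, $q_0>1$, and let $\mu$ satisfy $(A_1)$. There are $u_0,u_1\in\ml C_c^\infty(\R)$ with $\int(u_0+u_1)\jx^{-q_0}\dd x>0$ for which \eqref{CP} has a global solution for all small $\eps$.
\end{prop}

\section{Existence and the lower bound for the lifespan}\label{sec:ex}
\subsection{The fixed point argument}
Define
\[
\|v\|_{(t)}:=(1+t)^{1/p}\|v\|_p+(1+t)^\gamma\|v\|_\infty,\qquad
[f]_t:=(1+t)\|f\|_1+(1+t)^{\gamma p}\|f\|_\infty .
\]
Let $X_T$ be the space of continuous maps $u:(0,T]\to L^p\cap L^\infty$ with $\|u\|_{X_T}:=\sup_t\|u(t)\|_{(t)}<\infty$. The damping regime enters only through the following lemma, proved in Section \ref{sec:lin}.

\begin{lemma}\label{Llin}
Under $(A_2)$, for all $t>0$,
\begin{align}
\|\ulin(t)\|_{(t)}&\le C_0\|(u_0,u_1)\|_{\ml A},\label{L1}\\
\|K_1(t)f\|_\infty&\lesssim t^{-1/p}\big(\|f\|_{p'}+\|f\|_\infty\big).\label{L2}
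\end{align}
Moreover $\ulin\in\ml C([0,\infty),L^p\cap L^\infty)$, with the exception at $t=0$ noted after \eqref{mild}.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T3}]
Let $f:(0,T]\to L^1\cap L^\infty$ be bounded and continuous, and put $F(s):=[f(s)]_s$. By interpolation and \eqref{exponents},
\[
\|f(s)\|_{L^1\cap L^\infty}\lesssim(1+s)^{-1}F(s),\qquad
\|f(s)\|_{L^{p'}\cap L^\infty}\lesssim(1+s)^{-\gamma-1/p'}F(s).
\]
In all three cases \eqref{L1} applies to the data $(0,f(s))$. We use it throughout, except for the $L^\infty$ norm when $s>t/2$, where we use \eqref{L2}. This gives
\[
\|K_1(t-s)f(s)\|_{(t)}\lesssim F(s)\times
\begin{cases}(1+s)^{-1},&0<s\le t/2,\\ (t-s)^{-1/p}(1+t)^{-1/p'},&t/2<s<t.\end{cases}
\]
The second factor has a bounded integral over $(t/2,t)$, so
\begin{equation}\label{duh}
\|\ml Df\|_{X_T}\lesssim\sup_{s\le T}F(s)+\int_0^{T/2}\frac{F(s)}{1+s}\dd s .
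\end{equation}
By dominated convergence, $\ml Df$ is continuous on $[0,T]$ with values in $L^p\cap L^\infty$.

We may assume that the data are not zero. Put $k_2:=2C_0\|(u_0,u_1)\|_{\ml A}$ and $\nu:=k_2\eps$, with $\eps$ so small that $\nu<\tau_1$. By $(A_1)$, $|g'(\tau)|\lesssim|\tau|^{p-1}\mu(|\tau|)$ for $|\tau|\le\nu$. For $u,v$ in the closed ball of radius $\nu$ in $X_T$, the mean value theorem and H\"older's inequality therefore give
\[
\big[g(u(s))-g(v(s))\big]_s\lesssim\nu^{p-1}\mu\big(\nu(1+s)^{-\gamma}\big)\|u-v\|_{X_T}.
\]
By \eqref{duh}, for $T\ge1$ the map $u\mapsto\ml Dg(u)$ has Lipschitz constant on this ball at most
\[
C_1\nu^{p-1}\Big(\mu(\nu)+\gamma\int_1^T\mu(\nu r^{-\gamma})\frac{\dd r}{r}\Big).
\]
Put $k_1:=k_2^{1-p}/(4C_1)$ and take $\eps$ so small that $C_1\nu^{p-1}\mu(\nu)\le1/4$. The Lipschitz constant is then at most $1/2$ whenever the integral inequality in \eqref{equiv} holds. If $\ml H(0)<\infty$, that inequality holds with $T=\infty$ for small $\eps$. Otherwise it holds with $T=\ml T_\eps(k_1,k_2)$.

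Since $\|\eps\ulin\|_{X_T}\le\nu/2$ and $g(0)=0$, the right-hand side of \eqref{mild} is a contraction of the ball into itself. Its fixed point satisfies \eqref{decay} by interpolation. Finally, $g:L^p\cap L^\infty\to L^1\cap L^\infty$ is Lipschitz on bounded sets. Hence \eqref{L1} and Gronwall's inequality give uniqueness among all mild solutions.
\end{proof}

\subsection{Proof of Lemma \ref{Llin}}\label{sec:lin}
Put $b:=|\xi|^{2\delta}$ and $w:=|\xi|^\sigma$, and let $\lambda_\pm:=(-b\pm\sqrt{b^2-4w^2})/2$. The symbols of $K_1(t)$ and $K_0(t)$ are
\[
\widehat K_1=\frac{e^{t\lambda_+}-e^{t\lambda_-}}{\lambda_+-\lambda_-},\qquad
\widehat K_0=e^{t\lambda_+}-\lambda_+\widehat K_1 .
\]
They satisfy $|\widehat K_1|\le t$ and
\begin{equation}\label{symb}
|\widehat K_0|+(b+w)|\widehat K_1|\lesssim\exp\big(-ct\min\{b,w^2/b\}\big).
\end{equation}
Indeed, if $b\ge4w$, then $-\lambda_-\approx\lambda_+-\lambda_-\approx b$ and $-\lambda_+\approx w^2/b$. If $b\le w$, then $\operatorname{Re}\lambda_\pm=-b/2$ and $|\lambda_\pm|\approx|\lambda_+-\lambda_-|\approx w$. In between, $\operatorname{Re}\lambda_\pm\le-b/16$, $|\lambda_\pm|\le b$ and $|\widehat K_1|\le te^{-bt/16}$.

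We write $d_q:=\gamma-n/(\kappa q)=(n/q'-a)/\kappa$, so that $d_p=1/p$ and $d_\infty=\gamma$. We also fix a smooth partition of unity $\sum_{N\in2^{\mathbb Z}}\beta(\xi/N)=1$ on $\R^n\setminus\{0\}$, with $\beta$ supported in $\{1/2\le|\xi|\le2\}$.

\paragraph{The limit case.}
Here $\widehat K_j=t^jF_j(t|\xi|^\sigma)$ for $j=0,1$, where $F_j$ is smooth on $[0,\infty)$ and decays exponentially with all its derivatives. The inverse Fourier transform of $F_j(|\xi|^\sigma)$ is bounded. It is also integrable, because the $\ml C^{n+1}$ norms of
\[
\beta(\zeta)\big(F_j(|N\zeta|^\sigma)-F_j(0)e^{-|N\zeta|^2}\big)
\]
are $O(\min\{N,N^{-1}\})$, hence summable in $N$. Scaling and Young's inequality give
\[
\|K_j(t)f\|_q\lesssim t^{\,j-\frac n\sigma(\frac1r-\frac1q)}\|f\|_r\qquad(1\le r\le q\le\infty).
\]
The choice $(r,q)=(p',\infty)$ is \eqref{L2}. For \eqref{L1} with $t\ge1$, take $r=1$. For $t\le1$, take $r=q$ if $j=0$ and $r=\min\{q,n/\sigma\}$ if $j=1$.

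Continuity for $t>0$ follows from the continuity of dilations in Lebesgue spaces with finite exponent. As $t\to0$, $K_0(t)$ is an approximate identity, and $K_1(t)u_1\to0$ because $L^1\cap L^\infty$ is dense in $L^1\cap L^{n/\sigma}$.

\paragraph{The other two cases: high frequencies.}
Put $\ell:=\max\{\sigma,2\delta\}$, and $m:=2$ in the effective case. In both cases
\[
\ml A=(H^\ell_m\cap L^1)\times(L^m\cap L^1),\qquad \ell m>n,\qquad 2\ell>n,\qquad p>2 .
\]
Let $\chi\in\ml C_c^\infty(\R^n)$ equal $1$ on a large ball. Then $(1-\chi)\widehat K_0$ and $(1-\chi)\langle\xi\rangle^\ell\widehat K_1$ are $L^m$ multipliers of norm $O(e^{-ct})$. In the effective case this is \eqref{symb} and Plancherel's theorem. In the non-effective case, on the support of $1-\chi$ we have $\lambda_\pm\le-c$, and $\lambda_-$, $\lambda_+-\lambda_-$, $\lambda_+$ are elliptic symbols of orders $2\delta$, $2\delta$, $2\sigma-2\delta$. So both multipliers have $\alpha$-th derivatives $O(e^{-ct}|\xi|^{-|\alpha|})$, and Mikhlin's theorem applies.

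The high frequency part of $\ulin$ is therefore $O(e^{-ct})$ in $H^\ell_m\subset L^\infty$. The same bound holds in $L^2$, and hence in $L^p$. This is because $u_0\in L^1\cap L^\infty\subset L^2$, $u_1\in L^1$, and $\|(1-\chi)\widehat K_1\|_2\lesssim e^{-ct}$ by \eqref{symb}. The last bound also shows that the high frequency part of $K_1(t)f$ is pointwise $O(e^{-ct}\|f\|_2)$, which suffices for \eqref{L2} since $p'<2$.

By Young's inequality, \eqref{L1} and \eqref{L2} now both follow from
\begin{equation}\label{low}
\big\|\ml F^{-1}(\chi\widehat K_j)\big\|_q\lesssim(1+t)^{-d_q}\qquad(j=0,1,\quad q=p,\infty).
\end{equation}
Continuity in time is clear for Schwartz data, and extends to $\ml A$ by density and \eqref{L1}. Estimate \eqref{low} is trivial for $t\le1$, so let $t\ge1$.

\paragraph{The effective case: low frequencies.}
By \eqref{symb}, $|\chi\widehat K_j|\lesssim|\xi|^{-a}e^{-ct|\xi|^\kappa}$. Since $n/q'-a=\kappa d_q>0$, this function has $L^{q'}$ norm $Ct^{-d_q}$. The Hausdorff--Young inequality gives \eqref{low}.

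\paragraph{The non-effective case: low frequencies.}
Here $a=\kappa=\sigma$. Fix a small $r_0>0$. By the Hausdorff--Young inequality, the frequencies $|\xi|\lesssim t^{-1/\sigma}$, where $|\widehat K_j|\lesssim t$, contribute $O(t^{-d_q})$. The frequencies $|\xi|\gtrsim r_0$ contribute $O(e^{-ct})$.

There remain the dyadic pieces with $t^{-1/\sigma}\le N\le r_0$. On them, with $\omega:=\sqrt{w^2-b^2/4}$, we have $\widehat K_1=e^{-tb/2}\sin(t\omega)/\omega$ and $\widehat K_0=e^{-tb/2}\cos(t\omega)+b\widehat K_1/2$. Hence
\[
\beta(\zeta)\widehat K_j(t,N\zeta)=N^{-\sigma}\sum_\pm e^{\pm itN^\sigma\Phi_N(\zeta)}B_\pm(\zeta),\qquad
\Phi_N(\zeta):=|\zeta|^\sigma\sqrt{1-\tfrac14|N\zeta|^{4\delta-2\sigma}},
\]
where $B_\pm$ are supported in $\operatorname{supp}\beta$ and have derivatives bounded uniformly in $t$ and $N$. As $N\to0$, $\Phi_N$ tends smoothly near $\operatorname{supp}\beta$ to $|\zeta|^\sigma$, whose Hessian is non-degenerate since $\sigma\neq1$. For such phases and amplitudes, the stationary phase estimate \cite[Chapter VIII]{Stein} reads
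\[
\sup_{y\in\R^n}\Big|\int e^{iy\cdot\zeta\pm i\tau\Phi_N(\zeta)}B_\pm(\zeta)\dd\zeta\Big|\lesssim\tau^{-n/2}\qquad(\tau\ge1).
\]
So the kernel of the piece is $O(N^{n-\sigma}(tN^\sigma)^{-n/2})$ in $L^\infty$. By Plancherel's theorem it is $O(N^{n/2-\sigma})$ in $L^2$. Interpolating, its $L^q$ norm is
\[
O\big(t^{-d_q}(tN^\sigma)^{e_q}\big),\qquad\text{where}\quad e_\infty=\gamma-\frac n2,\quad e_p=\frac{n+1}{p}-\frac n2 .
\]
Both exponents are negative. Indeed, if $n<2\sigma$, then $\gamma<1$, $p>3$ and $n\ge2$. If $n=2\sigma$, then $\gamma=1$, $p=3$ and $n\ge3$. (For $n=1$ and $\sigma\in(2/3,1)$ one has $\gamma<1/2$ and $p>5$.) Summing over $N\ge t^{-1/\sigma}$ proves \eqref{low}. \qed

\section{Blow-up and the upper bound for the lifespan}\label{sec:bl}
\subsection{Reduction to a differential inequality}
Assume $(A_3)$ and $\ml H(0)=\infty$, and let $u$ be a weak solution on $[0,T)$. We shall find positive constants $R_0,M,c_1,c_2$, independent of $\eps$, $u$ and $T$, and a locally absolutely continuous function $E\ge M\eps$ such that
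\begin{equation}\label{ODE}
RE'(R)\ge c_2E(R)^p\,\mu\big(c_1R^{-\gamma}E(R)\big)\qquad\text{for a.e. }R\in(R_0,T).
\end{equation}
This implies Theorems \ref{T2} and \ref{T4}. There is nothing to prove if $T\le R_0$. Otherwise replace $E$ by $M\eps$ inside $\mu$, divide by $RE^p$ and integrate:
\[
c_2\int_{R_0}^T\mu(c_1M\eps R^{-\gamma})\frac{\dd R}{R}\le\frac{(M\eps)^{1-p}}{p-1}.
\]
Since $\ml H(0)=\infty$, this forces $T<\infty$. After the substitution $R=R_0r$, the equivalence \eqref{equiv} gives
\[
T\le R_0\ml T_\eps(\widetilde k_1,\widetilde k_2),\qquad
\widetilde k_1:=\frac{\gamma M^{1-p}}{c_2(p-1)},\quad\widetilde k_2:=c_1MR_0^{-\gamma}.
\]

\subsection{Fractional Laplacians of the spatial weight}
The next lemma is a weak form of known estimates \cite{BV,DF}.

\begin{lemma}\label{Lweight}
Let $\phi\in\mathfrak S$ and $\theta\ge0$. If $\theta$ is an integer or $q_0\le n+2\{\theta\}$, then $|(-\Delta)^\theta\phi|\lesssim\jx^{-q_0}$.
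\end{lemma}
\begin{proof}
Since $(-\Delta)^{[\theta]}\phi\in\mathfrak S$, we may assume $0<\theta<1$. Then
\[
(-\Delta)^\theta\phi(x)=C\int\frac{2\phi(x)-\phi(x+y)-\phi(x-y)}{|y|^{n+2\theta}}\dd y .
\]
For $|y|\le1$ the numerator is $O(|y|^2\jx^{-q_0})$. For $|y|>1$ we have $|y|^{-n-2\theta}\lesssim\langle y\rangle^{-q_0}$. One of $|y|$ and $|x\pm y|$ is at least $|x|/2$, so
\[
\langle x\pm y\rangle^{-q_0}\langle y\rangle^{-q_0}\lesssim\jx^{-q_0}\big(\langle x\pm y\rangle^{-q_0}+\langle y\rangle^{-q_0}\big).
\]
Integrate in $y$, using $q_0>n$.
\end{proof}

\subsection{Proof of the differential inequality}
For a function $h(t,x)$ write $h_R(t,x):=h(t/R,x/R^{1/\kappa})$. Let $\phi:=\jx^{-q_0}$ and let $\psi$ be given by \eqref{psi}. Since $2p'>2$, $\psi_R$ is an admissible test function for $R<T$. On the strip $0<t<1$ put
\[
W:=(1-t^2)^{2p'-2}\phi,\qquad\Theta:=(1-t^2)^2\,\frac{t^2+|x|^2}{1+|x|^2}\in(0,1].
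\]
All space-time integrals of rescaled functions below are over $(0,R)\times\R^n$.

\paragraph{Step 1: testing the equation.}
By Lemma \ref{Lweight}, each of the three terms of $L^*\psi$ is $O(W)$. Rescaling multiplies them by $R^{-2}$, $R^{-2\sigma/\kappa}$ and $R^{-1-2\delta/\kappa}$. For $R\ge1$ the middle factor is the largest, because $a\le\sigma$ and $a\le2\delta$. Hence $|L^*\psi_R|\le C_2R^{-\gamma(p-1)}W_R$.

Since $\psi_t(0,\cdot)=0$, the data term in \eqref{weakid} is $\eps\int u_*\phi_R\dd x$ if $\delta=0$. If $\delta>0$, it differs from this by $O(\eps R^{-2\delta/\kappa}\int|u_0|\phi_R\dd x)$. By monotone convergence, $\int u_*\phi_R\dd x\to\int u_*\dd x>0$ as $R\to\infty$. By $(A_3)$, the error is $o(\eps\int u_*\phi_R\dd x)$. So there are $M>0$ and $R_0\ge1$ such that the data term is at least $M\eps$ for $R\ge R_0$. Consequently
\begin{equation}\label{test}
E(R):=M\eps+\iint g(u)\psi_R\le C_2R^{-\gamma(p-1)}\iint|u|W_R\qquad(R_0\le R<T).
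\end{equation}

\paragraph{Step 2: differentiating in $R$.}
We have $R\partial_R\psi_R=(-t\psi_t-\kappa^{-1}x\cdot\nabla\psi)_R$, and on the strip
\[
-t\psi_t-\kappa^{-1}x\cdot\nabla\psi=\Big(\frac{4p't^2}{1-t^2}+\frac{q_0}{\kappa}\frac{|x|^2}{1+|x|^2}\Big)\psi
\ \gtrsim\ \frac{t^2+|x|^2}{1+|x|^2}\,\psi=\Theta W .
\]
In particular $\partial_R\psi_R\ge0$. By Tonelli's theorem, $E$ is locally absolutely continuous and, for a.e.\ $R$,
\begin{equation}\label{der}
\iint g(u)\,\Theta_RW_R\lesssim RE'(R).
\end{equation}

\paragraph{Step 3: small and large values of $u$.}
For every $\lambda>0$,
\begin{equation}\label{young}
|u|\le\lambda\,\Theta_R^{-1/(p-1)}+\frac{\Theta_R\,g(u)}{\lambda^{p-1}\mu(\lambda)} .
\end{equation}
Indeed, if $|u|$ exceeds the first term, then $\Theta_R|u|^{p-1}\ge\lambda^{p-1}$ and $\mu(|u|)\ge\mu(\lambda)$, so the second term is at least $|u|$. Next,
\[
A:=\int_0^1\!\!\int\Theta^{-1/(p-1)}W\dd x\dd t
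=\int_0^1\!\!\int\Big(\frac{1+|x|^2}{t^2+|x|^2}\Big)^{\frac1{p-1}}\jx^{-q_0}\dd x\dd t<\infty,
\]
because $q_0>n$ and $2/(p-1)=(n-a)/\sigma<n+1$. The rescaling has Jacobian $R^{1+n/\kappa}=R^{\gamma p}$. Inserting \eqref{young} into \eqref{test} and using \eqref{der}, we obtain for a.e.\ $R\in(R_0,T)$ and all $\lambda>0$
\[
E(R)\le C_2A\,R^\gamma\lambda+\frac{C\,RE'(R)}{(R^\gamma\lambda)^{p-1}\mu(\lambda)} .
\]
Choose $\lambda:=c_1R^{-\gamma}E(R)$ with $c_1:=1/(2C_2A)$. The first term on the right becomes $E(R)/2$, and \eqref{ODE} follows. This completes the proofs of Theorems \ref{T2} and \ref{T4}. \qed

\subsection{Proof of Proposition \ref{P}}
This subsection only justifies the change in the sign condition. It uses the classical positivity argument for the one-dimensional damped wave equation; compare \cite{LiZhou}.

Take $h\in\ml C_c^\infty(\R)$, not identically zero, with $0\le h\le1$ and supported in the neighbourhood of $x=1$ where $q_0x/(1+x^2)>1/2$. Put $u_0:=-h$ and $u_1:=h'+h/2$. Integration by parts gives
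\[
\int(u_0+u_1)\jx^{-q_0}\dd x=\int h\,\jx^{-q_0}\Big(\frac{q_0x}{1+x^2}-\frac12\Big)\dd x>0 .
\]
For $v:=e^{t/2}u$, d'Alembert's formula turns \eqref{CP} into
\[
v(t,x)=-\eps h(x-t)+\frac12\int_0^t\!\!\int_{|y-x|\le t-s}\Big[\frac v4+e^{s/2}g(e^{-s/2}v)\Big](s,y)\dd y\dd s .
\]
Let $\eps$ be so small that $g(\tau)\le|\tau|/4$ for $|\tau|\le\eps$. If $-\eps e^{s/2}\le v\le0$, the bracket lies in $[-\eps e^{s/2}/4,0]$ and is uniformly Lipschitz in $v$. Since $\frac14\int_0^t(t-s)e^{s/2}\dd s\le e^{t/2}-1$, the right-hand side then lies in $[-\eps e^{t/2},0]$. The Picard iterates starting from $0$ therefore keep these bounds and converge locally uniformly on $[0,\infty)\times\R$. The limit gives a global solution with $-\eps\le u\le0$, compactly supported at each time. \qed

\end{document}
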